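# A short proof of oracle equivalence for conditional debiased machine learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernozhukov, Newey and Syrgkanis showed that local linear regression on cross-fitted debiased outcomes is asymptotically equivalent to the same regression on the oracle outcomes, using only mean-square rates for the first steps. We give a proof of about half a page. The idea is to divide by the largest regression weight before estimating anything. The kernel, bandwidth and design then drop out of the probabilistic argument, which reduces to one identity and one moment inequality. The argument gives a finite-sample bound for every linear smoother, and it also proves the extension to quantiles and other generalized regressions. We state the hypotheses that the original proofs use tacitly and show that they cannot be omitted.

## 1. The theorem

We use the setting and assumption numbers of [1]. The data $W_1,\dots,W_n$ are i.i.d. copies of $W$, which contains an outcome $Y$ and regressors $X$. The conditioning variable $V\in\mathbb R^r$ is a function of $X$. Let $\gamma_0(X)=E[Y\mid X]$, and let $m(W,\gamma)$ be linear in $\gamma$.

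The indices are split into a fixed number $L$ of nonrandom folds $I_\ell$. The estimators $\hat\gamma_\ell,\hat\alpha_\ell$ use only observations outside $I_\ell$. For $i\in I_\ell$, the estimated and oracle outcomes are

$$\hat S_i=m(W_i,\hat\gamma_\ell)+\hat\alpha_\ell(X_i)\{Y_i-\hat\gamma_\ell(X_i)\},\qquad S_i=m(W_i,\gamma_0)+\alpha_0(X_i)\{Y_i-\gamma_0(X_i)\},$$

with $\alpha_0$ as in Assumption 1 below. Write

$$\delta_\ell=\hat\gamma_\ell-\gamma_0,\qquad a_\ell=\hat\alpha_\ell-\alpha_0 .$$

The symbol $\|\cdot\|$ denotes the $L^2$ norm. Norms and moments of fitted functions integrate over a fresh $W$, with the fit held fixed.

Fix a point $v$, a kernel $K$ and a bandwidth $h=h_n$, and put $N=nh^r$. The assumptions of [1] are as follows.

* **Assumption 1.** $E[m(W,\gamma)\mid V]=E[\alpha_0(X)\gamma(X)\mid V]$ for all $\gamma\in L^2$.
* **Assumption 2.** $\int K=1$, and $K(u)$ and $K(u)|u|^2$ are bounded.
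* **Assumption 3.** $\|m(W,\gamma)\|\le C\|\gamma\|$, $|\alpha_0|\le C$ and $\operatorname{Var}(Y\mid X)\le C^2$.
* **Assumption 4.** For each $\ell$:
  (i) $N\to\infty$ and $\|\delta_\ell\|+\|a_\ell\|=o_p(h^{r/2})$;
  (ii) $\sqrt n\,\|\delta_\ell\|\,\|a_\ell\|=o_p(h^{r/2})$.

Let $\hat\theta(v)$ and $\tilde\theta(v)$ be the intercepts of the local linear regressions of $\hat S_i$ and $S_i$ on $V_i$. Define

$$U_i=\frac{v-V_i}{h},\qquad z_i=\binom{1}{U_i},\qquad k_i=K(U_i)z_i,\qquad M=\frac1N\sum_{i=1}^nk_iz_i' .$$

With $e_1=(1,0,\dots,0)'$, the normal equations give

$$\hat\theta(v)-\tilde\theta(v)=\sum_{i=1}^nw_i(\hat S_i-S_i),\qquad w_i=\frac1N\,e_1'M^{-1}k_i. \tag{1}$$

We set $w_i=0$ if $M$ is singular. The design must be nondegenerate at $v$:

* **(D)** $M$ is invertible with probability tending to one, and $M^{-1}e_1=O_p(1)$.

**Theorem A** (Theorem 2 of [1]). *Under Assumptions 1–4 and (D),*

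$$\sqrt{nh^r}\,\{\hat\theta(v)-\tilde\theta(v)\}\xrightarrow{p}0 .$$

Condition (D) is not listed in [1], but the proof there uses it when it discards the denominator of the estimator by appeal to Fan [5]. Without it the statement is false (Example 1). Proposition 2 derives it from the usual conditions on the density of $V$.

## 2. Previous proofs and what is new

**The original proof** [1] multiplies $m$, $\alpha_0$ and $\hat\alpha_\ell$ by the kernel. It proves an abstract lemma for the resulting $n$-dependent functionals, under three auxiliary assumptions, by estimating five remainder terms. It then verifies those assumptions for the intercept sum and leaves the $r$ slope sums as analogous.

**The simplest other route I know** adapts Chernozhukov, Newey and Singh [2]. They give a three-term finite-sample bound for cross-fitted averages, which covers kernel-localized functionals through constants that grow as $h\to0$. To reach Theorem A, one runs their argument for $r+1$ localized functionals, tracks those constants, and recombines the results through $M^{-1}$. A recent direct-algebra treatment of unweighted averages is in [8].

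**Kennedy** [4] treats arbitrary linear smoothers by conditioning on the covariates. His stability theorem uses random weighted norms, a nondegenerate outcome variance, and second moments of $\hat S_i-S_i$. Assumptions 1–4 do not supply these; in particular, $a_\ell\delta_\ell$ need not be square integrable. His analysis and its extension in [7] also fit a separate smoother on each fold, whereas (1) pools the folds. The local linear results of [6] use sup-norm rates.

Two ingredients below are borrowed. The expansion of the score, with a variance bound for its linear part and Cauchy–Schwarz for its product part, is standard [2, 3]. Conditioning on covariates to handle smoother weights is the device of [4].

The new step is to divide by $\max_i|w_i|$ at the outset. This removes the localization of [1, 2] and the weighted norms of [4].

| | Proof in [1] | Route via [2] | This proof |
|---|---|---|---|
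| Sums analysed per fold | $r+1$ | $r+1$ | 1 |
| Remainder terms per sum | 5 | 3 | 2 |
| Localized functional and representer | needed | needed | not needed |
| Bandwidth in the moment bounds | yes | yes | no |

The shorter argument also proves more. The following bound needs no kernel, rate or design condition.

**Theorem B.** *Suppose Assumptions 1 and 3 hold. Let $w_1,\dots,w_n$ be any measurable functions of $(V_1,\dots,V_n)$, and put*

$$w_*=\max_i|w_i|,\qquad \varepsilon_\ell=C\sqrt n\,(2\|\delta_\ell\|+\|a_\ell\|)+n\|\delta_\ell\|\,\|a_\ell\| .$$

*Then for every $n$ and every $t>0$,*

$$P\Big(\Big|\sum_{i=1}^nw_i(\hat S_i-S_i)\Big|>t\,w_*\sum_{\ell=1}^L\varepsilon_\ell\Big)\le\frac Lt .$$

Section 3 is the complete proof of Theorems A and B. Section 4 proves the extension in Theorem 4 of [1], and Section 5 examines the tacit hypotheses. No result from the references is used in any proof.

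## 3. The proof

**Lemma.** *Let $A,B$ be fixed functions of $W$ with $E[A\mid V]=0$. Let $I\subset\{1,\dots,n\}$, and let $c_i\in[-1,1]$ be functions of $(V_j)_{j\in I}$. Then*

$$E\Big|\sum_{i\in I}c_i\{A(W_i)+B(W_i)\}\Big|\le\sqrt n\,\|A\|+n\,E|B| . \tag{2}$$

*Proof.* Given $(V_j)_{j\in I}$, the $c_i$ are constants and the $A(W_i)$ are independent with mean zero. Hence $E\{\sum c_iA(W_i)\}^2\le n\|A\|^2$. Apply Cauchy–Schwarz to this sum and the triangle inequality to the rest. ∎

*Proof of Theorem B.* Condition on the observations outside $I_\ell$, so that $\delta=\delta_\ell$ and $a=a_\ell$ are fixed functions. We may assume that their norms are finite. For $i\in I_\ell$, linearity of $m$ gives $\hat S_i-S_i=A(W_i)+B(W_i)$, where

$$A=m(W,\delta)-\alpha_0\delta+a\,(Y-\gamma_0),\qquad B=-a\delta .$$

We have $E[A\mid V]=0$, by Assumption 1 and because $E[Y-\gamma_0\mid X]=0$. Assumption 3 gives $\|A\|\le C(2\|\delta\|+\|a\|)$, and Cauchy–Schwarz gives $E|B|\le\|\delta\|\,\|a\|$.

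Apply the Lemma with $c_i=w_i/w_*$, where $0/0=0$. By Markov's inequality,

$$P\Big(\Big|\sum_{i\in I_\ell}w_i(\hat S_i-S_i)\Big|>t\,w_*\varepsilon_\ell\Big)\le\frac1t$$

conditionally, and therefore unconditionally. A union bound over the folds finishes the proof. ∎

*Proof of Theorem A.* By Assumption 2, $|k_i|^2=K(U_i)^2(1+|U_i|^2)$ is bounded by a constant. So (1) and (D) give $w_*=O_p(1/N)$. Assumption 4 gives $\varepsilon_\ell=o_p(\sqrt N)$. By Theorem B,

$$\hat\theta(v)-\tilde\theta(v)=O_p(1/N)\,o_p(\sqrt N)=o_p(N^{-1/2}).\qquad∎$$

Theorem B applies equally to other smoothers and to bandwidths chosen from the $V_i$. For example, the $q$-nearest-neighbour average has $w_*=1/q$. It therefore differs from its oracle version by $o_p(q^{-1/2})$ whenever each $\varepsilon_\ell=o_p(\sqrt q)$, whatever the law of $V$.

## 4. Generalized regressions

Theorem 4 of [1] replaces $Y-\gamma(X)$, in both $\hat S_i$ and $S_i$, by a general residual $\rho(W,\gamma)$. We drop the fold index; all conditions are imposed on each fold. Write

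$$\rho_0=\rho(W,\gamma_0),\qquad d=\rho(W,\hat\gamma)-\rho_0,\qquad \Upsilon=ad .$$

Let $U$ and $k$ denote $U_i$ and $k_i$ for a generic observation. The additional assumptions of [1] are these.

* **Assumption 6.** One of the following holds:
  (i) $\sqrt n\,E\Upsilon$ and $\|\Upsilon\|$ are both $o_p(h^{r/2})$;
  (ii) $\sqrt n\,\|a\|\,\|d\|=o_p(h^{r/2})$.
* **Assumption 7.** There is a bounded $v_m(X)$ with $E[m(W,\gamma)\mid V]=E[v_m\gamma\mid V]$ for all $\gamma\in L^2$. Moreover $E[\rho_0\mid X]=0$ and
$$E[\rho(W,\gamma)\mid X]=v_\rho(X)(\gamma-\gamma_0)+R_\gamma(X),\qquad E|R_\gamma|\le C\|\gamma-\gamma_0\|^2,$$
where $|v_\rho|$ is bounded and bounded away from zero. Either $R_\gamma\equiv0$ or $\sqrt n\,\|\delta\|^2=o_p(h^{r/2})$.

Here $\alpha_0=-v_m/v_\rho$. The sign convention for $v_\rho$ is immaterial, since negating $\rho$, $\alpha_0$ and $\hat\alpha$ changes no outcome.

The proof in [1] also uses two conditions that appear only in its appendix:

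* **(E1)** $\operatorname{Var}(\rho_0\mid X)$ is bounded and $\|k\alpha_0d\|=o_p(h^{r/2})$.
* **(E2)** If alternative 6(i) is the one used, then $\sqrt n\,E[k\Upsilon]=o_p(h^{r/2})$.

These are parts of Assumptions A1 and A2 there, written for every coordinate of $k$. They are treated in [1] as consequences of the listed assumptions. Examples 2 and 3 show that they are not, and that the conclusion can fail without either one. Proposition 1 shows that (E1) is automatic for quantiles when $V$ has a bounded density.

**Theorem C** (Theorem 4 of [1], with its tacit hypotheses stated). *Under Assumptions 2, 3, 4(i), 6 and 7, and conditions (D), (E1) and (E2),*

$$\sqrt{nh^r}\,\{\hat\theta(v)-\tilde\theta(v)\}\xrightarrow{p}0 .$$

*Proof.* Let $\kappa$ be a coordinate of $k$. It is a function of $V$, bounded uniformly in $n$. By (1) and (D), it suffices to show that

$$\sum_{i\in I_\ell}\kappa(V_i)(\hat S_i-S_i)=o_p(\sqrt N).$$

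Condition on the observations outside $I_\ell$ and write $R=R_{\hat\gamma}$. Since $\alpha_0E[d\mid X]=-v_m\delta+\alpha_0R$, we have

$$\hat S-S=A+\alpha_0R+\Upsilon,\qquad A=m(W,\delta)-v_m\delta+a\rho_0+\alpha_0\{d-E[d\mid X]\}.$$

Assumption 7 gives $E[A\mid V]=0$ and $\sqrt n\,E|\kappa\alpha_0R|=o_p(h^{r/2})$. Centering given $X$ does not increase an $L^2$ norm, so for a constant $C'$,

$$\|\kappa A\|\le C'(\|\delta\|+\|a\|)+\|\kappa\alpha_0d\|=o_p(h^{r/2}).$$

When all $c_i=1$, inequality (2) requires only that the first function have mean zero: apply the Lemma with a constant in place of $V$. Use it with the pair

$$\begin{aligned}
&(\kappa A,\ \ \kappa\alpha_0R+\kappa\Upsilon)&&\text{under 6(ii), where }E|\Upsilon|\le\|a\|\,\|d\|;\\
&(\kappa A+\kappa\Upsilon-E[\kappa\Upsilon],\ \ \kappa\alpha_0R+E[\kappa\Upsilon])&&\text{under 6(i) and (E2).}
\end{aligned}$$

In both cases the right side of (2) is $o_p(\sqrt n\,h^{r/2})=o_p(\sqrt N)$. Markov's inequality finishes the proof as before. ∎

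If $\|d\|\le C\|\delta\|$, the rate in (E1) follows at once from Assumption 4(i). This Lipschitz bound fails for the quantile residual $\nu-1\{Y\le\gamma(X)\}$, but no faster rate is needed.

**Proposition 1.** *Suppose $\rho(W,\gamma)=\rho(W,\gamma(X))$ is bounded, and is nonincreasing (or nondecreasing) in its second argument. Suppose $V$ has a bounded density. Then Assumptions 2, 4(i) and 7 imply (E1).*

*Proof.* The variance bound is clear. By monotonicity, $d$ has constant sign given $X$. Since $d$ is bounded,

$$E[d^2\mid X]\lesssim E[\,|d|\mid X]=|E[d\mid X]|\lesssim|\delta|+|R| .$$

Assumption 2 gives $|k|^4\lesssim|K(U)|$. As $K$ is integrable and the density is bounded, $E|k|^4=O(h^r)$. By Cauchy–Schwarz,

$$\|k\alpha_0d\|^2\lesssim(E|k|^4)^{1/2}\|\delta\|+\|\delta\|^2=o_p(h^r).\qquad∎$$

## 5. The tacit hypotheses

### 5.1 The design condition holds in the usual settings

Write $z(u)=(1,u')'$.

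**Proposition 2.** *Suppose Assumption 2 holds, $N\to\infty$, and $V$ has density $f$. Each of the following implies (D).*

*(a) $K\ge0$, and there are $f_0>0$ and a bounded set $G\subset\{K>0\}$ of positive Lebesgue measure such that $f(v-hu)\ge f_0$ for all $u\in G$ and all large $n$.*

*(b) $h\to0$; $f$ is bounded, and is continuous and positive at $v$; $\int|K(u)|(1+|u|^2)\,du<\infty$; and $\int Kzz'$ is nonsingular.*

Case (a) includes the usual interior and boundary points. Case (b) allows signed kernels.

*Proof.* (a) For large $n$, let $\tau_i=f_0/f(V_i)$ if $U_i\in G$, and $\tau_i=0$ otherwise. Then $0\le\tau_i\le1$, so

$$M\succeq M_0:=N^{-1}\sum_i\tau_ik_iz_i' .$$

A change of variables gives $EM_0=f_0\int_GKzz'$. This matrix is positive definite, because a nonzero affine function vanishes only on a null set. Since $E\tau_i^2\le E\tau_i=O(h^r)$, each entry of $M_0$ has variance $O(1/N)$. So $M_0$ converges in probability to a positive definite matrix, and (D) follows.

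(b) By dominated convergence, $EM\to f(v)\int Kzz'$. The entries of $Kzz'$ are bounded and integrable, hence square integrable. Each entry of $M$ therefore has variance $O(1/N)$, and $M$ converges in probability to a nonsingular matrix. ∎

### 5.2 None of (D), (E1), (E2) can be omitted

In all three examples,

$$r=1,\qquad v=0,\qquad K=\tfrac12 1_{[-1,1]},\qquad h=n^{-1/5},\qquad N=n^{4/5}.$$

We take $X=V$ and $m(W,\gamma)=\gamma(X)$, and let $Y$ be standard normal and independent of the other variables. In each case $\gamma_0=0$ and $\alpha_0=1$, and the first-step estimators are deterministic. With probability tending to one, $M$ is invertible. The weights in (1) then sum to one and vanish when $|V_i|>h$. Put $b=n^{-1/8}$, so that $b=o(h^{1/2})$.

**Example 1: without (D).** Let $V$ have density $|x|$ on $[-1,1]$. Take $\delta=0$ and $a=1\{|V|\le h\}$. Then $\|a\|=h$, so Assumptions 1–4 hold.

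The number $J$ of observations with $|V_i|\le h$ is $O_p(nh^2)=o_p(N)$. Given the $V_i$, the difference $\hat\theta-\tilde\theta=\sum w_iY_i$ is centered normal with variance $\sum w_i^2\ge1/J$. Hence $\sqrt N\,|\hat\theta-\tilde\theta|\to\infty$ in probability.

In the next two examples $V$ is uniform on $[-1,1]$, so (D) holds.

**Example 2: without (E1).** Given $V$, let $\xi=V^{-6}$ with probability $V^6$, and $\xi=0$ otherwise. Take $\rho(W,\gamma)=Y-\xi\gamma(X)$, which comes from the convex loss $\xi t^2/2-Yt$. Since $E[\xi\mid X]=1$, Assumption 7 holds with $v_\rho=-1$ and $R_\gamma=0$.

Take $\delta=b$ and $a=0$. Then $\Upsilon=0$, and every hypothesis of Theorem C other than (E1) holds. Here $\hat S_i-S_i=b(1-\xi_i)$. The probability that some observation has both $|V_i|\le h$ and $\xi_i\ne0$ is at most $nh^7\to0$. So with probability tending to one,

$$\sqrt N(\hat\theta-\tilde\theta)=\sqrt N\,b\to\infty .$$

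**Example 3: without (E2).** Take $\rho(W,\gamma)=Y-\gamma(X)$. Let $s(V)=1$ for $|V|\le\frac12$ and $s(V)=-1$ otherwise. Take $\delta=b$ and $a=-bs$. Then $\Upsilon=b^2s$ has mean zero and norm $b^2$, so Assumption 6(i) holds. So does every other hypothesis of Theorem C except (E2).

For $h\le\frac12$ and invertible $M$,

$$\hat\theta-\tilde\theta=b^2-b\sum_iw_iY_i .$$

Given the $V_i$, the last sum is centered normal. So with probability tending to $\frac12$,

$$\sqrt N(\hat\theta-\tilde\theta)\ge\sqrt N\,b^2=n^{3/20}.$$
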